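\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CB}{{\overline{\mathcal C}}}
\newcommand{\Lie}{{\mathrm{Lie}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Codimension Growth of Lie Algebras]
{Codimension Growth of Lie Algebras in Arbitrary Characteristic
and the Third Engel Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

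\maketitle

\section{Introduction}

The growth of codimensions is one of the basic invariants of an algebra with a
polynomial identity; see \cite{GZ} for the general theory and \cite{M2} for
Lie algebras. Let $\g$ be a Lie algebra, of any dimension, over a field $\FF$
of characteristic $p \geq 0$. Its $n$th {\it codimension} $c_n(\g)$ is the
dimension of the space of multilinear Lie polynomials in $x_1, \ldots, x_n$
modulo the identities of $\g$. The codimensions of a variety are those of its
free algebra of countable rank.

In characteristic zero, Mishchenko \cite{M3} proved a gap theorem: either
$c_n(\g)$ is bounded by a polynomial in $n$, or
$\liminf c_n(\g)^{1/n} \geq 2$. His proof rests on lower bounds for the
degrees of the ordinary irreducible characters of the symmetric groups
$\SSS_n$. Here we determine the size of this gap over every field.
Mishchenko's theorem turns out to hold in every characteristic except $5$, and
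its failure in characteristic $5$ is caused by a single variety.

Recall that $\g$ is {\it $3$-Engel} if it satisfies $[y,x,x,x] = 0$. (All
commutators are left-normed.) Our main result is the following:

\begin{theor}\label{main1}
{\sl Let $\g$ be a Lie algebra over any field $\FF$, of characteristic
$p \geq 0$. Then at least one of the following statements holds.

{\rm (i)} $c_n(\g)$ is bounded by a polynomial in $n$.

{\rm (ii)} There is $\eps > 0$ such that $c_n(\g) \geq \eps 2^n$ for all $n$.

{\rm (iii)} $p = 5$, and every multilinear identity of $\g$ holds in all
$3$-Engel Lie algebras over $\FF$.}
\end{theor}

The second theorem determines the smallest growth that occurs in case (iii).
It also gives a bound which is valid in each individual degree. Let
$F_1 = F_2 = 1$, $F_3 = 2, \ldots$ be the Fibonacci numbers.

\begin{theor}\label{main2}
{\sl {\rm (i)} Let $\g$ be a Lie algebra over any field. If $c_n(\g) < F_n$
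for some $n$, then $[\g,\g]$ is nilpotent.

{\rm (ii)} Let $p = 5$ and let $\fe$ be the free $3$-Engel Lie algebra of
countable rank. Then $c_n(\fe) = F_n$ for all $n$.}
\end{theor}

The algebra $\fe$ is not solvable \cite{BMW,R1}, so the bound $F_n$ in Theorem
\ref{main2}(i) cannot be increased for any $n$. Set
$$\theta_p := \left\{ \begin{array}{ll} 2, & \mbox{if } p \neq 5,\\
  (1+\sqrt 5)/2, & \mbox{if } p = 5. \end{array} \right.$$
Over any field, the variety of Lie algebras whose derived algebra is nilpotent
of class at most $2$ has exponent $2$, cf. \cite{P}. Hence the two theorems
yield:

\begin{corol}\label{main3}
{\sl Among the Lie algebras over $\FF$ whose codimensions are not polynomially
bounded, the smallest value of $\liminf c_n(\g)^{1/n}$ is exactly $\theta_p$.}
\end{corol}

The best earlier general result in positive characteristic that we know of is
also due to Mishchenko \cite{M1}: for $p \neq 2$, the conclusion of Theorem
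\ref{main2}(i) holds with $2^{\lfloor (n-1)/2 \rfloor}$ in place of $F_n$.
When $[\g,\g]$ is nilpotent, Petrogradsky \cite{P} showed that the exponent is
an integer over any field; see \cite{Ra} for Leibniz algebras. Together, the
results of \cite{M1} and \cite{P} exclude exponents between $1$ and $\sqrt 2$
in odd characteristic. Corollary \ref{main3} replaces $\sqrt 2$ by the optimal
constant and includes $p = 2$. In \S6 we extend the lower bound to
representations of Lie algebras and to Leibniz algebras. We do not decide
whether further exponents, strictly between $(1+\sqrt5)/2$ and $2$, occur when
$p = 5$.

The main difficulty in positive characteristic is that the multilinear
components need not be semisimple over $\SSS_n$, and the dimensions of their
composition factors are in general unknown. Guralnick, Larsen and Tiep
\cite[Theorem 5.1]{GLT} bound the dimension of a simple modular
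$\SSS_n$-module by restricting it to $\SSS_{n-2}$, finding two composition
factors there, and iterating. Proposition \ref{three-steps} uses this device
with three steps of restriction. We apply it to the whole sequence of
multilinear components, regarded as one simple object in a suitable quotient
category. This reduces the problem to identities of degree $4$, which can be
analyzed by hand.

The exception has a natural explanation, although we do not use it in the
proofs. The image $X$ of $\mathfrak{sl}_2$ in the Verlinde category
$\mathrm{Ver}_5$ is a Lie algebra with
$X \otimes X \cong \mathbf{1} \oplus X$. See \cite{E,N} for Lie algebras in
Verlinde categories.

\section{Solvable algebras}

We write $\g^{(d)}$ and $\gamma_m = \gamma_m(\g)$ for the terms of the derived
and the lower central series, so that $\g^{(0)} = \gamma_1 = \g$ and
$\g^{(1)} = \gamma_2 = \g'$.

It is convenient to work with pairs, as in \cite{R2}. A {\it pair} $(A,\g)$
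consists of a unital associative algebra $A$ and a Lie subalgebra $\g$ which
generates $A$. An associative polynomial is an {\it identity} of the pair if
it vanishes whenever its variables take values in $\g$. Let $a_n = a_n(A,\g)$
be the dimension of the space of multilinear associative polynomials in $n$
variables modulo these identities. These numbers do not increase when we pass
to a quotient of $A$, or to the pair generated by a Lie subalgebra of $\g$.

Every Lie algebra $\g$ has an {\it adjoint pair}, generated by the operators
$x \mapsto [x,a]$ with $a \in \g$. We denote this operator again by $a$ and
compose operators from left to right, so that $[a,b] = ab-ba$. The monomials
$[x_0,x_{\sigma(1)}, \ldots, x_{\sigma(n)}]$, $\sigma \in \SSS_n$, form a basis
for the multilinear Lie polynomials in $x_0, \ldots, x_n$. Hence the adjoint
pair satisfies
\begin{equation}\label{adjoint}
  a_n = c_{n+1}(\g).
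\end{equation}
Note that $a_n = 0$ implies $a_{n+1} = 0$. So a bound $a_n \geq \eps 2^n$ for
all large $n$ gives a bound of the same form for all $n$.

Call a subspace $\h \subseteq A$ {\it $A$-nilpotent} if its associative power
$\h^N$ is zero for some $N$. If $\h$ is an ideal of $\g$, then $A\h = \h A$.
Thus an $A$-nilpotent ideal of $\g$ generates a nilpotent ideal of $A$.
Factoring out a nilpotent ideal of $A$ does not change which subspaces are
$A$-nilpotent.

\subsection{The case where $\g'$ is not $A$-nilpotent}

\begin{propo}\label{solv1}
{\sl Let $(A,\g)$ be a pair in which $\g$ is solvable and $\g'$ is not
$A$-nilpotent. Then $a_{n+1} \geq 2^n$ for all $n \geq 0$.}
\end{propo}

\begin{proof}
Let $d \geq 1$ be the largest index such that $\g^{(d)}$ is not $A$-nilpotent.
We factor out $A\g^{(d+1)}$ and pass to the pair generated by $\g^{(d-1)}$.
Thus we may assume that $[\g',\g'] = 0$. For each
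$S \subseteq \{1, \ldots, n\}$ we will construct a multilinear polynomial $f_S$
in $y,x_1, \ldots, x_n$, in such a way that no nontrivial combination
$f = \sum_S \alpha_Sf_S$ is an identity. Let $i_1 < \cdots < i_t$ be the
elements of $S$, and let $w_S$ be the product of the $x_i$ with $i \notin S$,
in increasing order.

1) Suppose that no $\gamma_m$ is $A$-nilpotent. Set
$$f_S := [y,x_{i_1}, \ldots, x_{i_t}]\, w_S.$$
Choose $S$ minimal under inclusion subject to $\alpha_S \neq 0$. Let $y$ and
the $x_i$ with $i \notin S$ range over $\g'$, and let the other variables range
over $\g$. Since $\g'$ is abelian, $f_T$ vanishes on these values unless
$T \subseteq S$. So $f$ agrees with $\alpha_Sf_S$ on them. The resulting values
of $f_S$ span $\gamma_{t+2}(\g')^{n-t}$, which contains
$(\gamma_{t+2})^{n-t+1} \neq 0$.

2) Otherwise there is $m \geq 2$ such that $\gamma_{m+1}$ is $A$-nilpotent and
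$\gamma_m$ is not. Factoring out $A\gamma_{m+1}$, we may assume that
$\gamma_{m+1} = 0$. Write $t = km+r$ with $0 \leq r = r(S) < m$, and set
$$f_S := [y,x_{i_1}, \ldots, x_{i_r}]\, v_1 \cdots v_k\, w_S.$$
Here $v_1, \ldots, v_k$ are the commutators of length $m$ formed from the
consecutive blocks of $m$ variables in $x_{i_{r+1}}, \ldots, x_{i_t}$.

Among the sets $S$ with $\alpha_S \neq 0$, choose one with $r = r(S)$ smallest
possible and, subject to this, minimal under inclusion. Let $y$ range over
$\gamma_{m-r}$, the $x_i$ with $i \notin S$ over $\g'$, and the other variables
over $\g$. If $r(T) > r$, then the first factor of $f_T$ lies in
$\gamma_{m+1} = 0$. If $r(T) = r$ and $T \not\subseteq S$, then one of the
commutators in $f_T$ lies in $\gamma_{m+1}$. So again $f$ agrees with
$\alpha_Sf_S$ on these values. The resulting values of $f_S$ span
$(\gamma_m)^{k+1}(\g')^{n-t}$, which is nonzero since
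$\gamma_m \subseteq \g'$.
\end{proof}

\subsection{The case where $\g'$ is $A$-nilpotent}
The next statement is close to the results of \cite{P,Ra}. We prove it in the
form that we need, by a leading word argument of the kind used in \cite{SS}.

\begin{propo}\label{solv2}
{\sl Let $(A,\g)$ be a pair in which $\g'$ is $A$-nilpotent. Then either $a_n$
is polynomially bounded, or there is $s$ such that $a_{n+2s} \geq 2^n$ for all
$n$.}
\end{propo}

\begin{proof}
1) In the free associative algebra, let $W$ be the ideal of identities of the
pair and let $J$ be the ideal generated by all commutators. By hypothesis,
$J^N \subseteq W$ for some $N$. Fix $s$ with $1 \leq s < N$. For a word
$\omega = \omega_1 \cdots \omega_n$ in the letters $0,1, \ldots, s$, put
$$m_\omega := w_0[y_1,z_1]w_1 \cdots [y_s,z_s]w_s,$$
where $w_j$ is the product, in increasing order, of the $x_i$ with
$\omega_i = j$. Modulo $J^{s+1}$, the order of the variables inside each $w_j$
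does not matter. Call $\omega$ {\it reducible} if, modulo $J^{s+1}+W$, the
element $m_\omega$ is a linear combination of elements $m_\eta$ with $\eta$ of
the same length and lexicographically smaller than $\omega$. Let $r_s(n)$ be
the number of irreducible words of length $n$. This is the dimension of the
span of the $m_\omega$ modulo $J^{s+1}+W$.

The multilinear part of $J^s/J^{s+1}$ in $n$ given variables is spanned by the
$m_\omega$, taken for all choices of the $2s$ variables $y_j,z_j$. Therefore
\begin{equation}\label{layers}
  r_s(n) \leq a_{n+2s}, \qquad
  a_n \leq 1 + \sum_{s=1}^{N-1} n^{2s}\, r_s(n-2s),
\end{equation}
where $r_s$ is taken to be zero at negative arguments.

2) We claim that inserting a letter $j$ anywhere in a reducible word gives a
reducible word. Let $x$ be a new variable, and define an operator on
multilinear polynomials by
$$T_j(f) := xf + \sum_{i=1}^{j}
  \left( f|_{y_i \mapsto [y_i,x]} + f|_{z_i \mapsto [z_i,x]} \right).$$
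It sends multilinear elements of $J^{s+1}+W$ to $J^{s+1}+W$. The $i$th summand
replaces the factor $[y_i,z_i]$ of $m_\omega$ by $[y_i,z_i]x - x[y_i,z_i]$.
Modulo $J^{s+1}$ the sum telescopes, and so $T_j(m_\omega)$ is obtained from
$m_\omega$ by inserting $x$ in $w_j$. Now renumber $x_1, \ldots, x_n,x$,
keeping the order of the $x_i$ and putting $x$ in the required position.
Inserting the same letter at the same position preserves the lexicographic
order, and the claim follows.

3) If there are two letters such that all words in them are irreducible, then
$r_s(n) \geq 2^n$ and we are done by (\ref{layers}). So assume that, for each
$s$ and each pair of letters, some word in these two letters is reducible.
By 2), no irreducible word contains it as a subsequence.

The number of binary words of length $t$ which avoid a given subsequence of
length $l$ is at most $\sum_{i<l}\binom{t}{i}$. Indeed, such a word is
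determined by the positions at which a greedy search for the subsequence
advances. Moreover, a word in $0, \ldots, s$ is determined by its restrictions
to all pairs of letters. Hence every $r_s(n)$ is polynomially bounded, and so
is $a_n$ by (\ref{layers}).
\end{proof}

Propositions \ref{solv1} and \ref{solv2} together with (\ref{adjoint}) give:

\begin{theor}\label{solvable}
{\sl Let $\g$ be solvable. Then $c_n(\g)$ is either polynomially bounded or at
least $\eps 2^n$ for some $\eps > 0$ and all $n$. The same holds for
$a_n(A,\g)$, for any pair $(A,\g)$.
\hfill $\Box$}
\end{theor}

\section{Identities of degree $4$}

For a finite set $X$ of variables, let $\Lie(X)$ be the space of multilinear
Lie polynomials in $X$, and write $\Lie(n)$ when $X = \{x_1, \ldots, x_n\}$.
The space $\Lie(4)$ has dimension $6$. Let $B$ be its $\SSS_4$-submodule with
basis
$$[[x_1,x_2],[x_3,x_4]], \quad [[x_1,x_3],[x_2,x_4]], \quad
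  [[x_1,x_4],[x_2,x_3]].$$
Let $e_1, \ldots, e_4$ be the standard basis of $\FF^4$, and let $D$ be the
module of vectors with coordinate sum zero. Form the Lie algebra
$\FF t \oplus \FF^4$ in which $\FF^4$ is an abelian ideal and $[e_i,t] = e_i$.
Evaluation at $x_i = t+e_i$ is a surjective $\SSS_4$-homomorphism
$$\pi: \Lie(4) \to D, \qquad [x_i,x_j,x_k,x_l] \mapsto e_i-e_j.$$
Its kernel contains $B$, and so equals $B$ by dimension. If $p \neq 2$, then
the Klein four-group acts on each of $B$ and $D$ as the sum of its three
nontrivial characters. Since $\SSS_4$ permutes these characters transitively,
$B$ and $D$ are then irreducible.

Define
$$q(a,b,c,d) := [[a,c],[b,d]] + [[a,d],[b,c]].$$
Applying the Leibniz rule twice, we see that for $c,d \in \g$,
\begin{equation}\label{deriv}
  cd \mbox{ is a derivation of } \g \iff q(a,b,c,d) = 0
  \mbox{ for all } a,b \in \g.
\end{equation}

\begin{lemma}\label{q-solv}
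{\sl A Lie algebra which satisfies the identity $q = 0$ is solvable.}
\end{lemma}

\begin{proof}
The polynomial $q$ is a nonzero element of $B$. If $p \neq 2$, it generates
$B$, and so the algebra is metabelian.

Let $p = 2$. Then $q = 0$ says that $[[a,b],[c,d]]$ is symmetric in all four
arguments. Take elements $u_1, \ldots, u_5,v$ of the algebra. For
$\{i,j,k,l,m\} = \{1, \ldots, 5\}$, the element
$$G_k := \bigl[ [[u_i,u_j],[u_l,u_m]],[u_k,v] \bigr]$$
depends only on $k$. Using the symmetry in the four arguments $[u_i,u_j]$,
$[u_l,u_m]$, $u_k$, $v$, we get
$$G_k = \bigl[ [u_i,u_j,u_k],[u_l,u_m,v] \bigr].$$
The Jacobi identity now gives $G_i+G_j+G_k = 0$ for any three distinct indices.
So all the $G_k$ are equal, and $G_k = 3G_k = 0$. Thus $[\g^{(2)},\g'] = 0$.
\end{proof}

The remainder of this section is the proof of the following statement:

\begin{propo}\label{degree4}
{\sl Suppose that $\g$ is not solvable and that $c_4(\g) \leq 4$. Then $p = 5$
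and $\g$ is $3$-Engel.}
\end{propo}

Let $I \subseteq \Lie(4)$ be the module of identities of $\g$, so that
$\dim I \geq 2$. The stabilizer $\SSS_3$ of $x_1$ permutes regularly the basis
of $\Lie(4)$ formed by the left-normed monomials which start with $x_1$.

\subsection{Characteristic different from $2$}
Since $\g$ is not metabelian and $B$ is irreducible, $I \cap B = 0$. Hence
$I \cong D$, and so $I$ contains a nonzero $\SSS_3$-fixed vector. Thus $\g$
satisfies the linearized $3$-Engel identity
\begin{equation}\label{engel}
  \sum_{\sigma \in \SSS_3}[y,x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)}] = 0.
\end{equation}
If $p = 5$, this is equivalent to $[y,x,x,x] = 0$.

We work out two consequences of (\ref{engel}) in the adjoint pair. For
$a,b,c \in \g$, put
$$s = s(a,c) := ac+ca, \qquad Q := abc+cba.$$
Then (\ref{engel}) says that $bs+Q+sb = 0$. Next apply (\ref{engel}) with $b$
in the first place and $y,a,c$ in the other three, and regard the result as an
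operator acting on $y$. The terms with $y$ in the second, third and fourth
place contribute $-bs$, $-(bs-Q)$ and $-(bs-2Q+sb)$, respectively. So
$3bs-3Q+sb = 0$. Eliminating $Q$, we obtain
\begin{equation}\label{skew}
  s(a,c)\,b = \lambda\, b\, s(a,c), \qquad \lambda := -3/2.
\end{equation}

Assume that $p \neq 5$, that is, $\lambda \neq 1$. Let $b,b' \in \g$. Applying
(\ref{skew}) to the element $[b,b']$ gives $s[b,b'] = \lambda[b,b']s$. Applying
it to $b$ and $b'$ in turn gives $s[b,b'] = \lambda^2[b,b']s$. Hence
$(1-\lambda)s[b,b'] = 0$. So every $s(a,c)$ maps $\g$ into the centralizer
$\fc$ of $\g'$, which is an ideal with $[\fc,\fc'] = 0$.

In the adjoint pair of $\g/\fc$, any two elements of the Lie algebra
anticommute. Therefore $a$ commutes with $bc$ and also anticommutes with
$[b,c] = 2bc$, which forces $abc = 0$. Thus $\g/\fc$ is nilpotent and $\g$ is
solvable, a contradiction.

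\subsection{Characteristic $2$}
We must show that this case does not occur.

1) Suppose that $\pi(I)$ contains a vector with two different coordinates.
Adding to it its image under a suitable transposition, we see that
$\pi(I) = D$. So $I$ contains $[x_1,x_2,x_3,x_4]+b$ for some $b \in B$. The
permutation $(12)(34)$ fixes $B$ pointwise, and hence $I$ contains
$$[x_1,x_2,x_3,x_4]+[x_1,x_2,x_4,x_3] = [[x_1,x_2],[x_3,x_4]].$$
This is impossible since $\g$ is not metabelian.

Next, $B$ is the permutation module on its three basis vectors. If $I \cap B$
contains a vector with two different coordinates, then it contains the sum of
any two basis vectors. So $q \in I$, contrary to Lemma \ref{q-solv}.

It follows that $\pi(I)$ and $I \cap B$ are both trivial modules of dimension
$1$. A $3$-cycle in $\SSS_3$ has odd order, and so it acts trivially on $I$.
Its fixed space in $\Lie(4)$ has dimension $2$, and hence equals $I$. In the
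adjoint pair we therefore have
\begin{equation}\label{cyclic}
  abc+bca+cab = 0 \qquad (a,b,c \in \g).
\end{equation}

2) Since $bca = abc+[a,b]c+b[a,c]$ and $cab = abc+a[b,c]+[a,c]b$, we can
rewrite (\ref{cyclic}) as
\begin{equation}\label{reduce}
  abc = [a,b]c+a[b,c]+[[a,c],b].
\end{equation}
Write $\equiv$ for congruence modulo the space of inner derivations. We expand
$abcd$ in two ways. Each time we use (\ref{reduce}) once, then use it again on
the two resulting products of three elements of $\g$, and then apply the Jacobi
identity:
\begin{align*}
  (abc)d &= [a,b]cd+a[b,c]d+[[a,c],b]d \equiv [a,b][c,d]+a[[b,c],d],\\
  a(bcd) &= a[b,c]d+ab[c,d]+a[[b,d],c] \equiv [a,b][c,d]+[a,[b,c]]d.
\end{align*}
With $u := [b,c]$, this gives $a[u,d] \equiv [a,u]d \equiv d[a,u]$. On the
other hand, the sum of (\ref{cyclic}) for $(a,u,d)$ and for $(a,d,u)$ is
$$a[u,d]+u[d,a]+d[a,u] = 0.$$
Hence $[b,c][d,a] \equiv 0$. So $uv$ is a derivation of $\g$ for all
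$u,v \in \g'$. By (\ref{deriv}), $\g'$ satisfies $q = 0$. Lemma \ref{q-solv}
now shows that $\g$ is solvable. This contradiction completes the proof of
Proposition \ref{degree4}.
\hfill $\Box$

\section{The third Engel identity in characteristic $5$}

In this section $p = 5$, and $\fe$ is as in Theorem \ref{main2}. We need the
following classical result.

\begin{theor}\label{bmw} {\rm \cite{BMW,R1}}
{\sl There is a non-solvable $3$-Engel Lie algebra of characteristic $5$.
\hfill $\Box$}
\end{theor}

Both solvability and the $3$-Engel condition are expressed by multilinear
identities over the prime field. So $\fe$ is non-solvable over every field of
characteristic $5$.

Normal forms are known for the closely related free third Engel groups
\cite{GN}. All that we require is an upper bound, for which we give a direct
proof.

\begin{propo}\label{upper}
{\sl For all $n$ we have $c_n(\fe) \leq F_n$.}
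\end{propo}

\begin{proof}
1) Here $\lambda = 1$. By (\ref{skew}) and (\ref{engel}), the adjoint pair of
$\fe$ satisfies
\begin{equation}\label{cliff}
  s(a,c)\,b = b\,s(a,c), \qquad s(a,b)c+s(b,c)a+s(c,a)b = 0.
\end{equation}
Let $R$ be the free associative algebra on $x_1,x_2, \ldots$ modulo the
relations (\ref{cliff}), imposed for all Lie polynomials $a,b,c$. It is graded
by multidegree, and the elements $s(a,b)$ are central in it. Let $\rho_n$ be
the dimension of its multilinear part in $n$ variables. Then
$c_{n+1}(\fe) \leq \rho_n$ by (\ref{adjoint}), and $\rho_0 = \rho_1 = 1$.

Consider the right ideal
$$K := x_1R+s(x_1,x_2)R.$$
We will show that $K$ contains every multilinear monomial in
$x_1, \ldots, x_n$ for $n \geq 2$. This gives
$\rho_n \leq \rho_{n-1}+\rho_{n-2}$, and the proposition follows.

2) Put $v := [x_1,x_2] = 2x_1x_2-s(x_1,x_2) \in K$. For any Lie polynomial $a$,
the relations (\ref{cliff}) give
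\begin{align}
  s(x_1,a)x_2 &= -x_1s(x_2,a)-s(x_1,x_2)a, \label{k1}\\
  [v,a] &= 2\bigl(x_1s(x_2,a)-s(x_1,a)x_2\bigr). \label{k2}
\end{align}
So both of these elements lie in $K$, and hence so does $s(v,a) = 2va-[v,a]$.

Let $b$ be another Lie polynomial. Expanding, we find that
$s(v,[a,b])-s([v,a],b) = [a,s(v,b)] = 0$. By (\ref{k2}) we conclude that
$$2\bigl(s(x_1,b)s(x_2,a)-s(x_1,a)s(x_2,b)\bigr) = s(v,[a,b]) \in K.$$
Taking the anticommutator of (\ref{k1}) with $b$ gives
$$s(x_1,b)s(x_2,a)+s(x_1,a)s(x_2,b) = -s(x_1,x_2)s(a,b) \in K.$$
Thus $s(x_1,a)s(x_2,b) \in K$.

3) Now take a multilinear monomial in $x_1, \ldots, x_n$, and move $x_1$ to the
front by means of $x_jx_1 = s(x_1,x_j)-x_1x_j$. Modulo $K$, we are left with a
combination of terms $s(x_1,x_j)w$, where $j \geq 3$ and $w$ is a monomial
containing $x_2$. Moving $x_2$ to the front of $w$ in the same way, we get
terms which begin with $s(x_1,x_j)x_2$ or with $s(x_1,x_j)s(x_2,x_l)$. These
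lie in $K$ by 2).
\end{proof}

\section{Non-solvable algebras}

\subsection{Critical families}
A family $I$ of subspaces $I(X) \subseteq \Lie(X)$ will be called {\it closed}
if it is stable under bijective renaming of variables and under the
substitutions $x \mapsto [x,z]$, where $x \in X$ and $z \notin X$. The
multilinear identities of any Lie algebra form a closed family.

Conversely, let $I$ be closed. For $f \in \Lie(X)$, the Leibniz rule gives
\begin{equation}\label{leibniz}
  [f,z] = \sum_{x \in X} f|_{x \mapsto [x,z]}.
\end{equation}
Hence the values of $f$ in any Lie algebra span an ideal. In the free Lie
algebra of countable rank, consider the ideal spanned by the values of the
elements of $I$ at Lie monomials, and let $\ff_I$ be the quotient by it. The
multilinear values are obtained from $I$ by renaming and by repeated
substitutions $x \mapsto [x,z]$. So $I$ is exactly the family of multilinear
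identities of $\ff_I$.

Let $\delta_d \in \Lie(2^d)$ be the polynomial whose values span the $d$th
derived algebra. Call a closed family {\it critical} if it is maximal subject
to containing no $\delta_d$. This is the multilinear form of a just
non-solvable variety, cf. \cite{R2}. By Zorn's lemma, the multilinear
identities of any non-solvable Lie algebra are contained in a critical family.

Until \S5.3 we fix a critical family $I$ and put
$$\ff := \ff_I, \qquad L(X) := \Lie(X)/I(X), \qquad
  \ell_n := c_n(\ff) = \dim L(\{x_1, \ldots, x_n\}).$$
Thus $\ff$ is not solvable, but any Lie algebra which satisfies $I$ and one
further multilinear identity is solvable.

\begin{lemma}\label{prime}
{\sl Let $X$ and $Y$ be disjoint and let $x \in X$. If $f \in L(X)$ and
$u \in L(Y)$ are nonzero, then $f|_{x \mapsto u}$ is nonzero.}
\end{lemma}

\begin{proof}
Let $\fu$ be the ideal of $\ff$ spanned by the values of $u$. Then $\ff/\fu$
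satisfies $u = 0$, and so it is solvable. If $f|_{x \mapsto u} = 0$, then $\fu$
satisfies $f = 0$, and so it is also solvable. But $\ff$ is not solvable.
\end{proof}

\begin{propo}\label{fib}
{\sl For all $n$ we have $\ell_n \geq F_n$.}
\end{propo}

\begin{proof}
Clearly $\ell_1 = \ell_2 = 1$. Let $Y$ be a nonempty set of variables, and let
$x,z$ be two new variables. It suffices to show that the map
$$L(Y \cup \{z\}) \oplus L(Y) \to L(Y \cup \{x,z\}), \qquad
  (u,v) \mapsto [x,u]+[x,v,z],$$
is injective. Suppose that $(u,v)$ is in the kernel. Then, for all values in
$\ff$ of $z$ and of the variables in $Y$, the operator $vz$ equals the inner
derivation $-u$. By (\ref{deriv}), $q(x,x',v,z) = 0$ is an identity of $\ff$.
Since $q \notin I$ by Lemma \ref{q-solv}, Lemma \ref{prime} gives $v = 0$. Now
$[x,u] = 0$, and so $u = 0$ by the same lemma.
\end{proof}

\subsection{Three steps of restriction}
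Throughout this subsection we assume that
\begin{equation}\label{slow}
  \FF \mbox{ is uncountable and algebraically closed, and }
  \liminf_{n \to \infty} \ell_n/2^n = 0.
\end{equation}
We write $u_n \gtrsim v_n$ if $v_n-u_n$ is bounded above by a polynomial in
$n$.

\begin{lemma}\label{recur}
{\sl None of the following three relations holds:
$$\ell_{n+1} \gtrsim 2\ell_n, \qquad
  \ell_{n+2} \gtrsim \ell_{n+1}+2\ell_n, \qquad
  \ell_{n+3} \gtrsim \ell_{n+2}+\ell_{n+1}+2\ell_n.$$}
\end{lemma}

\begin{proof}
Put $b_n := \ell_n/2^n$. The sequence $2^n$ satisfies each relation with
equality. So any one of them implies that
$$b_n \geq \min(b_{n-1},b_{n-2},b_{n-3})-Cn^C2^{-n} \qquad (n \geq 4)$$
for some constant $C > 0$. By induction, for $n \geq N \geq 4$ we get
$$b_n \geq \min(b_{N-1},b_{N-2},b_{N-3})-\sum_{j \geq N}Cj^C2^{-j}.$$
The minimum is at least $F_{N-3}2^{-N}$ by Proposition \ref{fib}, whereas the
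sum is $O(N^C2^{-N})$. So the right-hand side is positive for large $N$,
contrary to (\ref{slow}).
\end{proof}

Let $\CC$ be the following category. An object $M$ assigns to each finite set
$X$ a finite-dimensional vector space $M(X)$, functorially for bijections. It
is also equipped with linear maps
$$\mu_{x,z}: M(X) \to M(X \cup \{z\}) \qquad (x \in X,~z \notin X)$$
which are compatible with bijections. No further relations are imposed.
Morphisms are the families of linear maps which commute with this structure.
Then $\CC$ is abelian, with kernels and cokernels computed separately for each
$X$. Write $d_n(M) := \dim M(X)$, where $|X| = n$. The substitutions
$x \mapsto [x,z]$ make $L$ an object of $\CC$, with $L(\emptyset) = 0$. Its
subobjects correspond to the closed families which contain $I$.

Define an exact functor $\Sigma: \CC \to \CC$ by
$$(\Sigma M)(X) := M(X \sqcup \{*\}),$$
where we keep only the maps $\mu_{x,z}$ with $x \in X$. In each degree this is
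restriction from $\SSS_{n+1}$ to $\SSS_n$, and $d_n(\Sigma M) = d_{n+1}(M)$.

Call $M$ {\it small} if $d_n(M)$ is polynomially bounded. The small objects
form a Serre subcategory which is stable under $\Sigma$. Let $\CB$ be the
quotient category. We use the following standard facts, see
\cite[Chapter III, \S1]{G}. The category $\CB$ is abelian, has the same objects
as $\CC$, and
$$\Hom_{\CB}(M,N) = \varinjlim \Hom_{\CC}(M',N/N'),$$
where the limit is over the subobjects $M'$ and $N'$ with $M/M'$ and $N'$
small. The functor $\CC \to \CB$ is exact and kills precisely the small
objects. Every short exact sequence in $\CB$ is isomorphic to the image of one
in $\CC$. In particular, $\Sigma$ induces an exact functor on $\CB$. Also, up
to a polynomially bounded error, the sequence $d_n(M)$ is an isomorphism
invariant in $\CB$ and is additive on short exact sequences.

For any object $M$, put
$$h(M) := \dim_{\FF} \Hom_{\CB}(L,M).$$
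By left exactness, $h$ is subadditive on short exact sequences.

\begin{lemma}\label{simple}
{\sl {\rm (i)} The object $L$ is simple in $\CB$, and $\End_{\CB}(L) = \FF$.

{\rm (ii)} If $h(M) \geq t$ for an integer $t$, then $L^{\oplus t}$ embeds in
$M$ in $\CB$.

{\rm (iii)} For all $j \geq 0$ we have $h(\Sigma^jL) \geq \ell_{j+1}$.}
\end{lemma}

\begin{proof}
(i) Let $U$ be a nonzero subobject of $L$ in $\CC$. Since $I$ is critical, $U$
contains the image of some $\delta_d$. So $d_n(L/U)$ is the codimension
sequence of a solvable Lie algebra. It is bounded by $\ell_n$, and hence $L/U$
is small by (\ref{slow}) and Theorem \ref{solvable}. On the other hand, $L$ is
not small, by Proposition \ref{fib}. It follows that $L$ is simple in $\CB$,
and that it has no nonzero small subobject in $\CC$.

Let $U_d$ be the subobject of $L$ generated by $\delta_d$. By the previous
paragraph,
$$\End_{\CB}(L) = \varinjlim_{d} \Hom_{\CC}(U_d,L).$$
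A morphism $U_d \to L$ is determined by the image of $\delta_d$, so each term
of the limit is finite-dimensional. Thus $\End_{\CB}(L)$ is a division algebra
of at most countable dimension over $\FF$. We finish with the usual
countability argument. A non-scalar element $\phi$ would be transcendental over
$\FF$, and then the uncountably many elements $(\phi-\alpha)^{-1}$,
$\alpha \in \FF$, would be linearly independent.

(ii) Any $t$ linearly independent morphisms $L \to M$ define a morphism
$L^{\oplus t} \to M$. If its kernel were nonzero, then by (i) it would contain
a copy of $L$ embedded by a vector of scalars. This would be a linear relation
among the $t$ morphisms.

(iii) An element $f \in L(\{x,*_1, \ldots, *_j\})$ defines a morphism
$L \to \Sigma^jL$ by $u \mapsto f|_{x \mapsto u}$, and this morphism depends
linearly on $f$. If $f \neq 0$, then it is injective by Lemma \ref{prime}, and
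so it is nonzero in $\CB$.
\end{proof}

\begin{propo}\label{three-steps}
{\sl Under the assumption {\rm (\ref{slow})} we have $\ell_4 \leq 4$.}
\end{propo}

\begin{proof}
We work in $\CB$ and use Lemma \ref{simple} throughout.

1) We have $h(\Sigma L) \geq \ell_2 = 1$. If $h(\Sigma L) \geq 2$, then
$\ell_{n+1} \gtrsim 2\ell_n$, contrary to Lemma \ref{recur}. So
$h(\Sigma L) = 1$, and there is an exact sequence
\begin{equation}\label{seq1}
  0 \to L \to \Sigma L \to M_1 \to 0.
\end{equation}

2) Applying $\Sigma$ to (\ref{seq1}), we get
$$2 \leq \ell_3 \leq h(\Sigma^2L) \leq 1+h(\Sigma M_1).$$
If $h(\Sigma M_1) \geq 2$, then $\ell_{n+2} \gtrsim \ell_{n+1}+2\ell_n$, again
contrary to Lemma \ref{recur}. So $h(\Sigma M_1) = 1$ and $h(\Sigma^2L) = 2$,
and there is an exact sequence
\begin{equation}\label{seq2}
  0 \to L \to \Sigma M_1 \to M_2 \to 0.
\end{equation}

3) Apply $\Sigma^2$ to (\ref{seq1}) and $\Sigma$ to (\ref{seq2}). We see that
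$\Sigma^3L$ has a filtration with factors $\Sigma^2L$, $\Sigma L$ and
$\Sigma M_2$. If $h(\Sigma M_2) \geq 2$, then
$\ell_{n+3} \gtrsim \ell_{n+2}+\ell_{n+1}+2\ell_n$, which is also excluded by
Lemma \ref{recur}. Consequently,
$$\ell_4 \leq h(\Sigma^3L) \leq h(\Sigma^2L)+h(\Sigma L)+h(\Sigma M_2)
  \leq 2+1+1 = 4.$$
\end{proof}

\subsection{The general case}
We can now prove the two theorems of the Introduction.

\begin{proof}[Proof of Theorem {\rm \ref{main2}}]
Suppose that $\g'$ is not nilpotent. If $\g$ is not solvable, then its
multilinear identities lie in a critical family. So
$c_n(\g) \geq \ell_n \geq F_n$ by Proposition \ref{fib}.

If $\g$ is solvable, then its adjoint pair satisfies the hypotheses of
Proposition \ref{solv1}, since $\g'$ would be nilpotent if it acted nilpotently
on $\g$. Hence $c_n(\g) \geq 2^{n-2} \geq F_n$ for $n \geq 2$, and of course
$c_1(\g) = 1$. This proves (i).

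Part (ii) follows from (i), Theorem \ref{bmw} and Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main1}}]
The spaces of multilinear identities commute with extension of the ground
field. So we may assume that $\FF$ is uncountable and algebraically closed. By
Theorem \ref{solvable} we may also assume that $\g$ is not solvable.

Suppose that (ii) fails, so that $\liminf c_n(\g)/2^n = 0$. Choose a critical
family $I$ which contains the multilinear identities of $\g$. Then
$\ell_n \leq c_n(\g)$, and so (\ref{slow}) holds. Proposition
\ref{three-steps} gives $c_4(\ff_I) \leq 4$. By Proposition \ref{degree4},
$p = 5$ and $\ff_I$ is $3$-Engel. Thus $I$ contains all multilinear identities
of $\fe$. Propositions \ref{fib} and \ref{upper} now give
$$F_n \leq \ell_n \leq c_n(\fe) \leq F_n.$$
Hence $I$ is exactly the family of multilinear identities of $\fe$, and (iii)
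holds.
\end{proof}

\section{Representations and Leibniz algebras}

The codimensions of a representation of a Lie algebra are the numbers $a_n$ for
the pair generated by its image. A {\it Leibniz algebra} is an algebra with the
identity $(xy)z = (xz)y+x(yz)$. Its codimensions are defined as for Lie
algebras, using multilinear non-associative polynomials.

\begin{theor}\label{others}
{\sl The codimension sequence of a representation of a Lie algebra over $\FF$,
or of a Leibniz algebra over $\FF$, is either polynomially bounded or at least
$\eps\theta_p^{\,n}$ for some $\eps > 0$ and all $n$.}
\end{theor}

\begin{proof}
Let $(A,\g)$ be a pair. If $\g$ is solvable, we apply Theorem \ref{solvable}.
Suppose that $\g$ is not solvable. A Lie polynomial is an identity of the pair
exactly when it is an identity of $\g$, and so $a_n \geq c_n(\g)$. By Theorem
\ref{main2} we have $c_n(\g) \geq F_n$, which suffices if $p = 5$. If
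$p \neq 5$, the same bound shows that $\g$ falls under Theorem
\ref{main1}(ii).

Now let $\h$ be a Leibniz algebra. By the defining identity, its right
multiplications form a Lie algebra of operators, and every multilinear monomial
is a linear combination of left-normed ones. Let $a_n$ be the codimensions of
the pair generated by the right multiplications. Sorting the left-normed
monomials by their first variable, we get
$$a_n \leq c_{n+1}(\h) \leq (n+1)a_n.$$
So the statement for $\h$ follows from the statement for pairs.
\end{proof}

\end{document}
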